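\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\CA}{\mathcal C_{Any}}

\begin{document}
\title{\bf Sharp growth bounds and exact response of generalized complexity in holographic Vaidya spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how ``Complexity = Anything'' depends on the boundary stress tensor in planar AdS-Vaidya spacetimes, using the whole bulk slice and allowing quenches of any strength and duration. For Reissner--Nordstr\"om and Gauss--Bonnet collapse, the complexity equals the time integral of the instantaneous static growth rate, up to a multiple of the entropy that is bounded uniformly in the profile. For the Weyl squared functional in neutral Einstein collapse, the growth rate lies at all times between the volume rate $8\pi E(t)/(d-1)$ and the static rate at energy $E(t)$. Both bounds are optimal, and we find the exact range of couplings in which they hold. Sudden and slow quenches give the optimal constants in the entropy term. For weak injection we obtain an explicit memory kernel, its poles and a Kramers--Kronig sum rule. Finally, a second-order calculation with a sheared boundary metric gives a Kubo formula that recovers the stress-tensor spectral density from the complexity.
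\end{abstract}

\section{Introduction}

The growth of a black hole interior is believed to measure the circuit complexity of the dual state. The first versions of this idea were complexity=volume (CV) \cite{cv} and complexity=action \cite{ca}. The complexity=anything (CAny) proposal \cite{any,any2} showed that many other observables share their linear growth and switchback effect. The simplest of these weight the volume of a slice by a curvature invariant, usually the square of the Weyl tensor.

In static backgrounds a conserved momentum reduces CAny to motion in a potential \cite{any,sing,rn}. Thin null shells are treated by gluing static solutions. This was done for CV in \cite{cmm,couch}, and for a corrected volume in Gauss--Bonnet gravity in \cite{yang}. For CV there are also upper bounds on the growth rate in spherically symmetric dynamical spacetimes \cite{ef}. A shell of finite thickness is harder, because the momentum is not conserved inside it.

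Shahbazi and Emami \cite{se} recently considered CAny for such smooth shells. They compared the dynamical and static complexities in a Fefferman--Graham (FG) expansion. They argued that the first differing coefficient is fixed by the stress tensor and its derivative, and they related it schematically to a spectral density. A near-boundary coefficient does not determine the complexity difference, however, since the slice reaches behind the horizon. The dependence of the complexity itself on the stress tensor was left open.

We answer this question for black branes. Our results are the following.
\begin{enumerate}
\item In charged Einstein and Gauss--Bonnet collapse, the complexity differs from the integral of the static rate by at most a constant times the entropy. The constant does not depend on the profile.
\item In neutral Einstein collapse, the Weyl squared growth rate obeys optimal upper and lower bounds proportional to the instantaneous energy.
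\item In the same setting we find the optimal constants in the entropy term.
\item The linear response of the full complexity is an explicit convolution.
\end{enumerate}
We then derive the relation to the stress-tensor spectral density, with its coefficient, in the geometry that a stress-tensor source produces.

Our main tool is a calibration of Hamilton--Jacobi type. Calibrations enter holographic complexity through volume currents and Lorentzian threads \cite{couch,threads,gthreads}, and the ones we use are analogues of the critical subsolutions of weak KAM theory \cite{kam}. The new step is to apply the calibration of the instantaneous static brane to the dynamical geometry, where it is not conserved, and to control the size and sign of its divergence.

Section \ref{sec:vaidya} sets up the problem and states the first result. Section \ref{sec:inj} contains the sharp bounds and the response theory, and we conclude in Section \ref{sec:con}. Appendix \ref{app:unif} proves the first result, and Appendix \ref{app:fg} compares with the FG expansion of \cite{se}.

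\section{Generalized complexity of AdS-Vaidya branes}\label{sec:vaidya}

Let $d\ge3$ and set the curvature radius of the vacuum to one. The metric is
\begin{equation}\label{metric}
ds^2=\frac{-f\,dv^2-2\,dv\,dz+d\vec\xi^{\,2}}{z^2},\qquad
(1-f)+\alpha(1-f)^2=m(v)z^d-Q(v)^2z^{2d-2},
\end{equation}
on the branch with $f=1$ at the boundary $z=0$. The case $\alpha=0$ is Reissner--Nordstr\"om (RN). The case $\alpha\neq0$, $d\ge4$, is Gauss--Bonnet (GB), and the parameters $(\alpha,m,Q^2)$ are the $(\tilde\alpha,\tilde M,\tilde Q^2)$ of \cite{se} divided by $1-2\tilde\alpha$. The profiles $m$ and $Q^2$ are $C^1$. We use the scaling variables
\begin{equation}
\mu=m^{1/d},\qquad y=\mu z,\qquad x=y^d,\qquad \eta=Q^2/\mu^{2d-2}.
\end{equation}
For $\alpha=Q=0$ and spatial volume $V$, the boundary energy and the equilibrium entropy at that energy are
\begin{equation}
E=\frac{(d-1)V}{16\pi G}\,m,\qquad S=\frac{V}{4G}\,\mu^{d-1}.
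\end{equation}

The metric \eqref{metric} is conformal to the product of flat space with a surface of scalar curvature $-\partial_z^2f$. Its Weyl tensor is therefore $W=z^2\partial_z^2f$ times a constant tensor in an adapted frame, and $C^2=(d-2)W^2/d$. We allow any weight $a$ that is a polynomial in $W$ with $a=1+O(W^2)$. The main example is $a=1+\gamma C^2$. Both $f$ and $a$ are functions of $(y,\eta)$ alone. We write $a_+=\max(a,0)$.

As in \cite{any,se}, we consider homogeneous slices. A slice anchored at time $t$ is a locally absolutely continuous function $z(v)>0$ on $v<t$, with $z\to0$ as $v\to t$ and
\begin{equation}
s^2\equiv-2\dot z-f\ge0,\qquad s\ge 0.
\end{equation}
Dots denote $d/dv$. The complexity, with the vacuum divergence removed, is
\begin{equation}\label{def}
\CA(t)=\frac VG\,c(t),\quad c(t)=\sup_z I[z],\quad
I[z]=\lim_{\substack{v_1\to-\infty\\ v_2\to t}}\left[\int_{v_1}^{v_2}\frac{a\,s}{z^d}\,dv-\frac{z(v_2)^{1-d}}{d-1}\right].
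\end{equation}
For $\gamma>0$ a slice can gain an unlimited amount by lingering near the singularity of a neutral brane. We therefore restrict slices to $y\le y_b$, which is a cutoff on the curvature. We will say when it can be removed.

A static brane has the late-time growth rate $\dot c=\kappa m$, where \cite{any}
\begin{equation}\label{kappa}
\kappa(\eta)^2m^2=\max_{y\le y_b}U,\qquad U=-f\,a_+^2\,z^{-2d}.
\end{equation}
The position $z_c$ of the maximum is called the final slice.

We use two initial conditions. In a \emph{vacuum start}, $m$ tends to zero and is integrable as $v\to-\infty$, and slices obey $z\to\infty$ there. In a \emph{thermal start}, the geometry for $v\le0$ is a static brane with rate $P_0$. Slices then tend to its final slice as $v\to-\infty$, and we also subtract $P_0|v_1|$ in \eqref{def}. This describes a brane that has already reached linear growth.

\subsection{An exact identity}

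Choose functions $P(v)$ and $q(z,v)$, with $q-1$ and $\partial_vq$ of order $z^d$ at the boundary. Define
\begin{equation}
\Lambda=\frac q2\,(s^2+f)+Pz^d-as,\qquad
\Omega=\int_0^z\zeta^{-d}\,\partial_vq(\zeta,v)\,d\zeta .
\end{equation}
Along any slice, the function
\[
\Phi=\frac{z^{1-d}}{d-1}-\int_0^z\zeta^{-d}(q-1)\,d\zeta
\]
has $\dot\Phi=z^{-d}q(s^2+f)/2-\Omega$. Hence $z^{-d}as=\dot\Phi+P+\Omega-z^{-d}\Lambda$, and
\begin{equation}\label{id}
I[z]=\int_{-\infty}^t\big(P+\Omega-z^{-d}\Lambda\big)\,dv .
\end{equation}
Here the boundary value of $\Phi$ has cancelled the subtraction in \eqref{def}. Each $q$ used below is a bounded Lipschitz function of $(y,\eta)$, so the past value of $\Phi$ is zero for a vacuum start. For a thermal start, \eqref{id} holds with $P_0$ subtracted for $v<0$, up to a constant independent of $t$ and of the slice.

A useful choice of $q$ is a root of
\begin{equation}\label{quad}
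fq^2+2Pz^dq=a^2,
\end{equation}
namely
\begin{equation}\label{root}
q=\frac{a^2}{Pz^d+R},\qquad R=\sqrt{P^2z^{2d}+fa^2}=fq+Pz^d .
\end{equation}
Where $a>0$ and $R$ is real, it gives
\begin{equation}\label{square}
\Lambda=\frac q2\Big(s-\frac aq\Big)^2 .
\end{equation}
This vanishes on the \emph{flow lines}
\begin{equation}\label{flow}
-\dot z=R/q .
\end{equation}
When $P=\kappa m$, a second choice is available away from the boundary:
\begin{equation}\label{inner}
q=\frac{a_+^2}{\kappa x},\qquad
\Lambda\ge\frac{(a_+s-\kappa x)^2+(\kappa^2x^2+fa_+^2)}{2\kappa x}\ge0 .
\end{equation}
The last inequality follows from \eqref{kappa}.

As a first application, take CV in neutral Einstein collapse, where $a=1$ and $f=1-x$. Equation \eqref{quad} is solved by $q=1$ and $P=m/2$, so $\Omega=0$. For nondecreasing $m$ the flow line $-\dot z=1-x/2$ stays in $x<2$, and it attains the supremum. For a vacuum start, with no cutoff,
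\begin{equation}\label{cv}
\mathcal C_V(t)=\frac{8\pi}{d-1}\int_{-\infty}^tE(v)\,dv .
\end{equation}
This extends the planar thin-shell results of \cite{cmm,couch} to every such profile.

\subsection{A bound uniform in the profile}

Equation \eqref{cv} survives in all the models \eqref{metric}, with an error no larger than a multiple of the entropy.

\medskip\noindent\textbf{Result 1.} \emph{Suppose that $f$ is smooth and $\kappa(\eta)>0$ for $0\le y\le y_b<\infty$ and $0\le\eta\le\eta_f$. There is a constant $L$, depending only on $d,\alpha,a,y_b,\eta_f$, such that every vacuum start with nondecreasing $m$ and nondecreasing $\eta\le\eta_f$ obeys}
\begin{equation}\label{r1}
\Big|\,c(t)-\int_{-\infty}^t\kappa(\eta)\,m\,dv\,\Big|\le L\,\mu(t)^{d-1}\qquad\text{\emph{for all }}t .
\end{equation}

The proof is in Appendix \ref{app:unif}. The horizon value of $y$ is bounded above and below, so $V\mu^{d-1}/G$ is comparable to the entropy. The profiles of \cite{se}, in which $m$ and $Q$ are both proportional to $1+\tanh(v/\varepsilon)$, have $\eta\propto m^{2/d}$ and are covered for every $\varepsilon$. We assume neither uniqueness nor nondegeneracy of the maximum in \eqref{kappa}. The bound therefore holds through jumps between branches of extremal surfaces.

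\section{How complexity follows the injected energy}\label{sec:inj}

In Sections \ref{sec:rate} and \ref{sec:slow} we take $\alpha=Q=0$ and the Weyl squared weight:
\begin{equation}
f=1-x,\qquad a=1+\lambda x^2,\qquad \lambda=d(d-1)^2(d-2)\gamma .
\end{equation}
We assume $\dot m\ge0$, which is the null energy condition. For $x>1$,
\begin{equation}
\frac{d}{dx}\,\frac{a\sqrt{x-1}}{x}=\frac{3x-2}{2\sqrt{x-1}}\,\big(\lambda-\ell(x)\big),\qquad
\ell(x)=\frac{x-2}{x^2(3x-2)} .
\end{equation}
On $1<x<(5+\sqrt{13})/3$ the function $\ell$ increases from $-1$ to $\lambda_+=(47-13\sqrt{13})/8$. So for $-1<\lambda<\lambda_+$, the window found in \cite{any}, there is a nondegenerate maximum $x_c=y_c^d$ with
\begin{equation}
\ell(x_c)=\lambda,\qquad \kappa=(1+\lambda x_c^2)\,\frac{\sqrt{x_c-1}}{x_c}.
\end{equation}
The weight is positive on $[0,x_c]$. For $\lambda\le0$ this is the global maximum, and we may take $y_b=\infty$. For $\lambda>0$ we take any $y_b>y_c$ for which it is the unique maximum in \eqref{kappa}. None of the constants below depends on this choice.

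\subsection{The growth rate}\label{sec:rate}

\noindent\textbf{Result 2.} \emph{For either start and any nondecreasing $m$,}
\begin{align}
\frac{16\pi\kappa}{d-1}\,E(t)\le\frac{d\CA}{dt}\le\frac{8\pi}{d-1}\,E(t)&\qquad\text{\emph{if }}-\tfrac3{16}\le\lambda\le0,\label{r2a}\\
\frac{8\pi}{d-1}\,E(t)\le\frac{d\CA}{dt}\le\frac{16\pi\kappa}{d-1}\,E(t)&\qquad\text{\emph{if }}0\le\lambda<\lambda_+ .\label{r2b}
\end{align}
\emph{The inequalities hold integrated over any time interval, and hence almost everywhere. All four constants are optimal. For $-1<\lambda<-3/16$ the upper bound in \eqref{r2a} still holds, and the lower bound fails for some quenches.}

\medskip
The case $\lambda=0$ follows as in \eqref{cv}. For the others we use a comparison argument that does not require the extremal surface to exist or be unique.

\medskip\noindent\textbf{Comparison of two boundary times.}
Suppose that for some choice of $(q,P)$,
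\[
\Omega-z^{-d}\Lambda\le H(z,v)\quad\text{for all }s\ge0,\qquad H(0,v)=0,
\]
with equality along a family of flow lines. Given a slice, we can follow a flow line from the boundary into the past until it meets that slice, and continue along the slice from there. If they never meet we keep the flow line. Assume that this splicing produces allowed slices, and put $D(t)=c(t)-\int^tP\,dv$. Then:
\begin{enumerate}
\item[(i)] If $H$ is nondecreasing in $z$ between the boundary and each flow line, $D$ is nondecreasing.
\item[(ii)] If $H$ is nonincreasing in $z$ everywhere, $D$ is nonincreasing.
\end{enumerate}

Let $t_1<t_2$. For (i), take a slice $z_1$ anchored at $t_1$ and splice onto it the flow line $\bar z$ from $t_2$. On $(t_1,t_2)$ the new slice collects $H(\bar z,v)\ge0$. Between the meeting time and $t_1$ we have $\bar z>z_1$, so it collects $H(\bar z,v)\ge H(z_1,v)$, which is at least what $z_1$ collects. At earlier times the slices agree. Taking the supremum over $z_1$ in \eqref{id} gives $D(t_2)\ge D(t_1)$.

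For (ii), take $z_2$ anchored at $t_2$ and splice onto it the flow line $\bar z$ from $t_1$. On $(t_1,t_2)$ the old slice collects at most $H(z_2,v)\le0$. Between the meeting time and $t_1$ we have $\bar z<z_2$, so $H(\bar z,v)\ge H(z_2,v)$. Thus $D(t_1)\ge D(t_2)$.

\medskip\noindent\textbf{The bounds by the static rate.}
Take $P=\kappa m$. Let $q(x)$ be the root \eqref{root} for $x\le x_c$, and let $q=\kappa x/(x-1)$ for $x\ge x_c$. Since the maximum is nondegenerate, $R$ is analytic on $[0,x_c]$, with a single simple zero at $x_c$. The two expressions for $q$ agree there. For $x\ge x_c$,
\[
\Lambda=\frac{qs^2}{2}-as+\frac{\kappa x}{2}\ge\frac{\kappa^2x^2-(x-1)a_+^2}{2\kappa x}\ge0 .
\]
We may therefore use $H=\Omega$, and
\begin{equation}\label{g}
\Omega=g(y)\,\dot\sigma,\qquad g(y)=\int_0^yq'(u^d)\,du,\qquad \sigma=\frac{d}{d-1}\,\mu^{d-1}.
\end{equation}
With $\tau=t-v$, the flow lines obey
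\begin{equation}\label{yflow}
\frac{dy}{d\tau}=\mu\,\frac Rq-y\,\frac{\dot\mu}{\mu}.
\end{equation}
They stay in $y<y_c$. For a thermal start they tend to the final slice. For a vacuum start they tend to $z=\infty$, because $R/q\to1$ on bounded ranges of $z$ as $m\to0$. So the spliced slices are allowed.

It remains to find the sign of $q'$. Differentiating \eqref{quad} and using it to eliminate $\kappa$ gives
\begin{equation}
2xR\,q'=J\equiv q^2-B,\qquad B=a^2-x(a^2)',\qquad B'=-4\lambda x(1+3\lambda x^2).
\end{equation}
Thus $J(x_c)=0$ and $J'=qJ/(xR)-B'$, whose solution on $0<x<x_c$ is
\begin{equation}\label{J}
J(x)=\int_x^{x_c}B'(u)\,\exp\Big(-\int_x^u\frac{q(x')\,dx'}{x'R(x')}\Big)\,du .
\end{equation}
For $\lambda>0$ we have $B'<0$, so $q'<0$ below $x_c$. The function $\kappa x/(x-1)$ also decreases. Part (ii) gives the upper bound in \eqref{r2b}.

For $\lambda<0$ we have $B'>0$ on $(0,x_c)$ exactly when $\lambda x_c^2=(x_c-2)/(3x_c-2)\ge-1/3$. This means $x_c\ge4/3$, or
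\[
\lambda\ge\ell(4/3)=-\tfrac{3}{16}.
\]
In that range $q'>0$ below $x_c$, and part (i) gives the lower bound in \eqref{r2a}. For $\lambda<-3/16$, equation \eqref{J} shows that $q'<0$ just below $x_c$. In Section \ref{sec:lin} we turn this into a violation of the bound.

\medskip\noindent\textbf{The bound by the volume rate for $\lambda>0$.}
Take $P=m/2$ and $q=1$. Then $\Omega=0$ and
\begin{equation}\label{one}
-z^{-d}\Lambda=m\,\frac{a^2-1}{2x}-\frac{(s-a)^2}{2z^d}.
\end{equation}
The first term increases with $z$, and we take it as $H$. The flow lines are now $s=a$, or $-\dot z=(a^2+1-x)/2$.

The function $q$ of the previous paragraph obeys $q(x_c)<1$ and $a(x_c)^2=(x_c-1)q(x_c)^2$. Hence $a^2+1-x<0$ at $x_c$, and the present flow lines stay below some $x_1<x_c$. For a thermal start they must then meet the given slice. For a vacuum start, a flow line that does not meet it lies at larger $z$ and tends to infinity. Part (i) gives the lower bound in \eqref{r2b}.

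\medskip\noindent\textbf{The bound by the volume rate for $\lambda<0$.}
Take $P=m/2$. Let $q$ be the root \eqref{root} below the zero $x_0=|\lambda|^{-1/2}$ of $a$, and let $q=0$ above it, where $\Lambda=x/2-as>0$. Since $\kappa<1/2$, $R$ is positive on $[0,x_0]$. For $x<x_0$ the polynomial $(1-x)q^2+xq-a^2$ is negative at $q=0$ and nonnegative at $q=1$. Its smallest positive root is \eqref{root}, so $q\le1$ and
\[
2Rq'=(a^2)'-q(1-q)\le0 .
\]
Thus $H=\Omega$ is nonincreasing in $z$.

The flow lines have $-\dot z\ge\min R>0$. They meet the given slice, run to $z=\infty$ (which is possible only for a vacuum start), or reach $x_0$. In the last case we continue with a large constant $s$. This segment meets the slice after a time $O(s^{-2})$ and falls short of $\int H\,dv$ by $O(1/s)$, which we send to zero. Part (ii) gives the upper bound in \eqref{r2a} for all $-1<\lambda<0$.

\medskip\noindent\textbf{Optimality.}
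Let $m$ be bounded, zero for $v\le0$, and positive for $v>0$. Since $g$ is bounded, \eqref{id} and \eqref{g} give $c(t)/\int^tm\,dv\to\kappa$ as $t\to\infty$.

As $t\to0$ the same ratio tends to $1/2$. Indeed, the line $s=a$ has $z=O(t)$ on $[0,t]$, so \eqref{one} bounds the ratio below by $1/2-o(1)$. For $\lambda<0$ this suffices. For $\lambda>0$ the function $(a^2-1)/x$ is bounded, so any slice that does at least as well has $\int(s-a)^2z^{-d}dv=O(t)$. As long as $z\le1$ this implies $\int s^2dv=O(t)$, and hence $z=O(t)$ on $[0,t]$. The first term of \eqref{one} then integrates to $o(\int^t m\,dv)$, as required.

\subsection{Sudden and slow collapse}\label{sec:slow}

We can now replace the constant in Result 1 by its optimal value. Put $g_c=g(y_c)$, with $g$ given by \eqref{g}.

\medskip\noindent\textbf{Result 3.} \emph{For $-3/16\le\lambda<\lambda_+$, a vacuum start and any nondecreasing $m$,}
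\begin{equation}\label{r3}
\CA(t)=\frac{16\pi\kappa}{d-1}\int_{-\infty}^tE\,dv+\vartheta(t)\,\frac{4d\,g_c}{d-1}\,S(t),\qquad 0\le\vartheta\le1 .
\end{equation}
\emph{Let $\lambda\neq0$, $m(v)=\bar m(v/T)$ and $t=T\bar t$, with $\bar m(\bar t)>0$. Then $\vartheta\to0$ as $T\to0$, and $\vartheta\to1$ as $T\to\infty$.}

\medskip
Write $D=c-\kappa\int^tm\,dv$. By \eqref{id} and \eqref{g}, $D\le\sigma(t)\sup g$. Also $D\ge\int g\,d\sigma$, evaluated on the flow line. For $\lambda<0$ we have $\sup g=g_c$, and $g\ge0$ on the flow line. For $\lambda>0$ we have $\sup g=0$, and $g\ge g_c$ on the flow line. This proves \eqref{r3}. The sudden limit follows from Result 2, which gives $|D|\le|\kappa-\frac12|\int^tm\,dv=O(T)$.

For the slow limit with $\lambda<0$, use $R/q\ge k(y_c-y)$ for some $k>0$. By \eqref{yflow},
\[
\frac{d}{d\tau}\big[\mu^{d-1}(y_c-y)\big]\le-km(y_c-y)+y_c\,\mu^{d-2}\dot\mu .
\]
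So $\int m(y_c-y)\,dv$ is bounded uniformly in $T$. As a function of $v/T$, $y$ therefore tends to $y_c$ locally in measure where $\bar m>0$. Dominated convergence gives $\int g\,d\sigma\to g_c\sigma(t)$.

For $\lambda>0$ we need an upper bound on $D$ instead. Add $\delta q=\theta x(x_c-x)_+$ to $q$, with $\theta>0$ small. For $x\le x_c$, minimizing over $s$ gives
\[
\Lambda\ge\frac{2R\,\delta q+f\,\delta q^2}{2(q+\delta q)}\ge k\theta\,x\,u^2,\qquad u=(y_c-y)_+,
\]
with another constant $k>0$. The new $g$ is Lipschitz, differs from the old one by $O(\theta)$, and decreases beyond $y_c$. Therefore, for some constant $L$,
\[
\Omega-z^{-d}\Lambda-\big(g_c+L\theta\big)\dot\sigma\le Lu\dot\sigma-k\theta mu^2\le\dot\sigma\,\min\Big(Ly_c,\frac{L^2\dot\sigma}{4k\theta m}\Big).
\]
At fixed $v/T$ we have $\dot\sigma/m=O(1/T)$, so the integral of the right side tends to zero. Sending $T\to\infty$ and then $\theta\to0$ gives $\limsup D\le g_c\sigma(t)$. This completes the proof.

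For small coupling, \eqref{quad} gives $\kappa=\frac12+2\lambda$, $q=1-2\lambda x$ and $g_c=-2^{1+1/d}\lambda$, up to $O(\lambda^2)$.

\subsection{Weak injection: the memory kernel}\label{sec:lin}

We return to general RN and GB branes and a general weight. Take a thermal start for which $U$ has a unique, nondegenerate maximum at an interior point $z_c$, and suppose that $a>0$ on $[0,z_c]$. Perturb $p^i=(m,Q^2)$ by $\epsilon\,\delta p^i(v)$, which vanishes for $v\le0$ and need not be monotonic.

\medskip\noindent\textbf{Result 4.} \emph{At each fixed $t$, the difference between the dynamical and static complexities is}
\begin{equation}\label{r4}
\Delta\CA(t)=\epsilon\,\frac VG\int_0^\infty K_i(\tau)\,\delta p^i(t-\tau)\,d\tau+o(\epsilon),\qquad
K_i=\frac{\partial_i(a^2)-q^2\,\partial_if}{2qz^d}\bigg|_{z=\bar z(\tau)} .
\end{equation}
\emph{Here $\partial_i=\partial/\partial p^i$ at fixed $z$, $q$ is the static root \eqref{root} with $P=\kappa m$, and $\bar z$ is defined by $\tau=\int_0^{\bar z}q\,dz/R$.}

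\medskip
Like the first law of complexity \cite{first}, this evaluates a variation on the unperturbed slice. We check that it holds for the supremum \eqref{def}. For nearby parameters the maximum persists, and $R$ is $z_c-z$ times a smooth positive function. In \eqref{id} use the instantaneous $P=\kappa m$, with $q$ given by \eqref{root} for $z\le z_c$ and by \eqref{inner} beyond. Then $\Lambda\ge0$, while $\Omega=O(\epsilon)$ is supported in $0\le v\le t$.

The flow line has $\Lambda=0$, so any slice within $\epsilon^2$ of the supremum has $\int z^{-d}\Lambda\,dv=O(\epsilon)$. While $z<z_c$, its velocity differs from \eqref{flow} by $(s^2-a^2/q^2)/2$. By \eqref{square} and Cauchy--Schwarz, this difference has $L^1$ norm $O(|\epsilon|^{1/2})$ on $[0,t]$. Since $\bar z(t)<z_c$, Gr\"onwall's inequality gives $z(v)=\bar z(t-v)+O(|\epsilon|^{1/2})$ on the whole interval. Hence
\[
\Delta c=\epsilon\int_0^t\Big[\partial_iP\,\delta p^i+\delta\dot p^i\int_0^{\bar z(t-v)}\zeta^{-d}\,\partial_iq\,d\zeta\Big]dv+o(\epsilon).
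\]
Integration by parts produces the kernel
\begin{equation}\label{K2}
K_i=\partial_iP+\frac{R\,\partial_iq}{qz^d}.
\end{equation}
Differentiating \eqref{quad} with respect to $p^i$ shows that this equals the kernel in \eqref{r4}.

\medskip\noindent\textbf{Dispersion relation.}
The energy kernel $K\equiv K_m$ runs from $K(0)=1/2$ to $K(\infty)=\partial_mP$. The susceptibility of the growth rate $\dot c$ to $m$ is
\begin{equation}
\chi(\omega)=\frac12+\int_0^\infty K'(\tau)\,e^{i\omega\tau}d\tau .
\end{equation}
The analytic vector field $R/q$ has a simple zero at $z_c$, with slope $-\Gamma$, where
\begin{equation}
\Gamma=\frac{|f(z_c)|}{P}\sqrt{-\tfrac12\,\partial_z^2U(z_c)} .
\end{equation}
At large $\tau$, both $\bar z$ and $K$ are therefore convergent power series in $e^{-\Gamma\tau}$. It follows that $\chi$ is meromorphic, with at most simple poles at $\omega=-in\Gamma$, $n=1,2,\dots$. In the upper half plane $\chi-\frac12=O(1/\omega)$, so
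\begin{equation}
\chi(\omega)=\frac12+\frac1\pi\int_{-\infty}^\infty\frac{\operatorname{Im}\chi(\omega')\,d\omega'}{\omega'-\omega-i0},\qquad
\frac2\pi\int_0^\infty\operatorname{Im}\chi(\omega)\,\frac{d\omega}{\omega}=\partial_mP-\frac12 .
\end{equation}

\medskip\noindent\textbf{Neutral Einstein branes.}
Here \eqref{K2} reads $K-\kappa=q'R/q$. The kernel is constant only if $q\equiv1$, and then \eqref{quad} gives $a^2=1+(2\kappa-1)x$. Since $a=1+O(x^2)$, this forces $a\equiv1$. Among our weights, the volume is thus the only one whose growth rate has no memory.

For the Weyl squared weight, $K=\frac12+\lambda x+O(\lambda^2)$. In five bulk dimensions this is, to first order,
\begin{equation}
K=\tfrac12+2\lambda u^4,\qquad \tau=\tfrac12z_c\,(\operatorname{artanh}u+\arctan u),\qquad 0\le u<1 .
\end{equation}

Now let $-1<\lambda<-3/16$. By \eqref{J}, $K<\kappa$ at all large $\tau$. Choose a nonzero, nondecreasing $\delta m$ that varies only on $[0,1]$. The first-order part of $c-\kappa\int^tm\,dv$ has derivative $\int(K(t-v)-\kappa)\,\delta\dot m(v)\,dv$, which is negative at large $t$. For small $\epsilon>0$ the lower bound in \eqref{r2a} is violated on some interval $[t,t+1]$. This completes the proof of Result 2.

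\subsection{Shear driving: the spectral density}\label{sec:kubo}

A source for the stress tensor is a deformation of the boundary metric, and it does not produce a Vaidya geometry. We therefore treat it separately, in second-order perturbation theory around a neutral Einstein brane, with the Weyl squared weight and $-1<\lambda<\lambda_+$. We anchor the slice at a fixed cutoff $z=z_{UV}$, which drops out of the result. A homogeneous shear, similar to the drive of \cite{cy}, is described by
\begin{equation}
ds^2=\frac{-fN^2dv^2-2N\,dv\,dz+e^{b}d\xi_1^2+e^{-b}d\xi_2^2+\cdots}{z^2},\qquad f=1-M(z,v)z^d .
\end{equation}
The vacuum Einstein equations reduce to those of gravity coupled to a massless scalar $b$. To second order in $b$ they give
\begin{equation}\label{ein}
\partial_zN=-\frac{z\,(\partial_zb)^2}{2(d-1)},\qquad
\partial_vM=\frac{z^{1-d}}{d-1}\,\partial_vb\,\big(\partial_vb-f\,\partial_zb\big),
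\end{equation}
with $N=1$ at $z=0$. We switch the source on at a slow rate $\nu>0$:
\[
b=\epsilon\operatorname{Re}\big[e^{-i\omega v+\nu v}\beta(z)\big],\qquad \beta(0)=1,\qquad \omega\ne0 .
\]
The mode $\beta$ is regular at the horizon $z_h$. It is smooth in $z$ on $[z_{UV},z_c]$, and smooth in $\nu$ down to $\nu=0$ because there are no real quasinormal frequencies. The source couples to $(T^{11}-T^{22})/2$, whose spectral density is \cite{son}
\begin{equation}
\varrho(\omega)=-2\operatorname{Im}G^R(\omega)=\frac{\omega\,z_h^{1-d}\,|\beta(z_h)|^2}{8\pi G}\bigg|_{\nu=0}.
\end{equation}

Exchanging $\xi_1$ and $\xi_2$ reverses $b$. The integrand of the complexity is therefore even in $\epsilon$, and there is no response linear in this source. By stationarity, the second-order response is the second-order change of the integrand, evaluated on the unperturbed slice. That change is linear in $\delta M$, $\delta N$ and their derivatives, plus a quadratic form in $b$ and its derivatives. Its coefficients are bounded along the slice.

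Every second-order quantity is the sum of a part oscillating at frequency $2\omega$ and a part proportional to $e^{2\nu v}$. We mark the latter with a bar. By \eqref{ein}, $\overline{\partial_vM}=(j+O(\nu))\,e^{2\nu v}$, where $j$ is the conserved radial flux of the mode at real frequency. Evaluating it at the horizon gives
\begin{equation}
j=\frac{\epsilon^2\omega^2z_h^{1-d}|\beta(z_h)|^2}{2(d-1)}=\frac{4\pi G}{d-1}\,\epsilon^2\omega\varrho(\omega).
\end{equation}
Thus $\overline{\delta M}=(j/2\nu+O(1))\,e^{2\nu v}$. The singular term is independent of $z$, so it is a Vaidya perturbation and is weighted by $K$. All other terms in the integrand are $O(1)\,e^{2\nu v}$ and integrate to $O(1/\nu)\,e^{2\nu t}$. Since $K\to\kappa$ exponentially,
\[
\overline{\Delta c}=\Big(\frac{\kappa j}{4\nu^2}+O(1/\nu)\Big)e^{2\nu t},
\]
where the bracket does not depend on $t$. Taking two time derivatives, we find at order $\epsilon^2$
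\begin{equation}\label{kubo}
\lim_{\nu\to0}\ \frac{d^2\,\overline{\Delta\CA}}{dt^2}=\frac{4\pi\kappa V}{d-1}\,\epsilon^2\,\omega\,\varrho(\omega).
\end{equation}
The mean acceleration of the complexity thus determines the zero-momentum shear spectral density at every frequency.

\section{Conclusion}\label{sec:con}

We have expressed the generalized complexity of a collapsing brane in terms of boundary data. It is the integral of the instantaneous static rate, plus a correction at most of the order of the entropy. For the Weyl squared functional in neutral Einstein collapse with $-3/16\le\lambda<\lambda_+$, the growth rate is confined between two optimal multiples of the energy. The static rate is a speed limit for positive coupling and a minimum speed for negative coupling.

These results give a quantitative form to the link with response theory suggested in \cite{se}, and they change it in two ways. First, the response to injected energy is the convolution \eqref{r4}, whose kernel probes the geometry down to the final slice. Second, the spectral density enters at second order in a homogeneous shear source, through \eqref{kubo}.

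We have treated planar horizons and homogeneous slices only, and \eqref{kubo} is a perturbative statement. We have not found the optimal constants for charged or GB branes, or the optimal lower bound on the rate for $\lambda<-3/16$. The identity \eqref{id} applies to these problems as well.

\appendix
\numberwithin{equation}{section}

\section{The uniform bound for charged branes}\label{app:unif}

We prove Result 1. The positive constants $L$ and $k$, with or without subscripts, depend only on $d,\alpha,a,y_b,\eta_f$. Choose $y_0>0$ so that $f\ge\frac12$ and $a\ge\frac12$ for $y\le2y_0$. Let $\psi(y)\in[0,1]$ be smooth, equal to one for $y\le y_0$ and to zero for $y\ge2y_0$. The function $\kappa^2$ is the maximum over $2y_0\le y\le y_b$ of a $C^1$ function of $(y,\eta)$. Since it is positive, $\kappa$ is Lipschitz and bounded away from zero.

\subsection{Upper bound}

Take $P=\kappa m$. Let $q$ be $\psi$ times the root \eqref{root} plus $1-\psi$ times the function \eqref{inner}. Each of the two gives $\Lambda\ge0$ where it is used. Since $\Lambda$ is affine in $q$, so does their combination.

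This $q$ is a function of $(y,\eta)$ with $|q-1|+|y\,\partial_yq|+|\partial_\eta q|\le Ly^d$. Using $z\le y_b/\mu$, we obtain
\begin{equation}
|\Omega|\le L\big(\mu^{d-2}\dot\mu+\mu^{d-1}\dot\eta\big).
\end{equation}
The integral of the right side is at most $L\mu(t)^{d-1}\big(\frac1{d-1}+\eta_f\big)$. By \eqref{id}, the limit defining $I[z]$ exists in $[-\infty,\infty)$ and obeys the upper bound in \eqref{r1}.

\subsection{Lower bound}

We construct a slice that follows the instantaneous final slice. Let $y_c(\eta)$ be the smallest maximizer in \eqref{kappa}. Because $f$ and $a$ are algebraic, $y_c$ is a bounded semialgebraic function. Such a function is monotonic on each of finitely many intervals \cite{dries}, so it has finite total variation, even if it jumps. Since $\eta$ is monotonic, the variation of $\hat y(v)=y_c(\eta(v))$ is bounded independently of the profile. At a maximizer, $-f=\kappa^2x^2/a^2\ge k_0$.

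Put $Y(v)=\sup_{v\le v'\le t}\hat y(v')$. We claim that
\begin{equation}\label{trap}
f(y,\eta(v))\le-k_0\qquad\text{for }\hat y(v)\le y\le Y(v).
\end{equation}
Indeed, $f$ is a decreasing function of $X=y^d-\eta y^{2d-2}$. For $v'\ge v$ we have $\eta(v)\le\eta(v')$, so $f(\hat y(v'),\eta(v))\le-k_0$. As a function of $y$, $X$ first increases and then decreases. The inequality therefore also holds between $\hat y(v)$ and $\hat y(v')$, which proves \eqref{trap}.

Fix $L_1\ge\frac12\sup|\partial_yf|$ and $k_1=k_0/4y_b$. Define the slice by $z(t)=0$ and $-\dot z=w$, where
\begin{equation}
w=\begin{cases}\psi\,(1+f)/2+(1-\psi)\,L_1(\hat y-y),&y\le\hat y,\\[2pt]-k_1(y-\hat y),&y\ge\hat y,\end{cases}
\end{equation}
and $w=1$ where $m=0$. The right side is Lipschitz in $z$ and measurable in $v$, so a solution exists. With $\tau=t-v$ it obeys $dy/d\tau=\mu w-y\dot\mu/\mu$. This is nonpositive for $y\ge\hat y$, so $y\le Y\le y_b$.

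For $y\le\hat y$ we have $s^2=2w-f\ge\min(1,k_0)$. For $\hat y\le y\le Y$, equation \eqref{trap} gives $s^2\ge k_0/2$. Moreover $z\to\infty$ in the past, since $\mu\to0$ and $w\ge\frac34$ for $y\le y_0$. The slice is therefore allowed.

We evaluate \eqref{id} on it with $q=1$ and $P=\kappa m$, so that $\Omega=0$ and $\Lambda=w+\kappa x-as$. On $[0,Y]$ this $\Lambda$ is uniformly Lipschitz in $y$. It vanishes at $\hat y$, and it is $O(y^d)$ for $y\le y_0$, where $s=1$. Hence
\begin{equation}\label{cost}
z^{-d}\Lambda\le L\,m\,|y-\hat y| .
\end{equation}
Finally, $w\operatorname{sgn}(\hat y-y)\ge k|y-\hat y|$. The nonnegative function $Z=\mu^{d-1}|y-\hat y|$ then satisfies, as an inequality between measures in $\tau$,
\begin{equation}
dZ\le-k\,m\,|y-\hat y|\,d\tau+y_b\,\mu^{d-2}\dot\mu\,d\tau+\mu^{d-1}|d\hat y| .
\end{equation}
At $\tau=0$ we have $Z\le y_b\,\mu(t)^{d-1}$. Integration gives $\int m|y-\hat y|\,dv\le L\mu(t)^{d-1}$. Together with \eqref{cost}, this is the lower bound in \eqref{r1}.

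\section{The FG expansion of the maximal slice}\label{app:fg}

The near-boundary structure of the maximal volume was analyzed in \cite{carmi}. In \cite{se}, the dynamical and static integrands in five bulk dimensions are stated to agree through relative order $\rho^4$, where $\rho$ is the FG coordinate with $g_{\rho\rho}=1/4\rho^2$. The difference found there at order $\rho^5$ does not depend on $\gamma$. We can therefore test the statement on the exact CV slice of Section \ref{sec:vaidya}.

That slice has $s=1$, and its volume element is $z^{-d}dz/(1-x/2)$. The coordinate $\zeta=\sqrt\rho$ obeys
\begin{equation}
z^2\big[f(\partial_z\zeta)^2-2\,\partial_z\zeta\,\partial_v\zeta\big]=\zeta^2,\qquad\text{so}\qquad
\zeta=z\Big(1+\frac{m z^d}{2d}+\cdots\Big).
\end{equation}
The volume element becomes
\begin{equation}
\frac{d\rho}{2\rho^{(d+1)/2}}\Big(1+\frac{d-1}{2d}\,m(t)\,\rho^{d/2}+\cdots\Big).
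\end{equation}
For $d=4$ the dynamical and static integrands thus differ already at relative order $\rho^2$, by $\frac38(m(t)-m_{\rm static})\rho^2$. This corrects the order given in \cite{se}. Time derivatives of $m$ can appear at higher orders in the integrand, but \eqref{cv} shows that they drop out of the complete volume.

\begin{thebibliography}{99}
\bibitem{cv} D.~Stanford and L.~Susskind, ``Complexity and shock wave geometries,'' arXiv:1406.2678.
\bibitem{ca} A.~R.~Brown, D.~A.~Roberts, L.~Susskind, B.~Swingle and Y.~Zhao, ``Holographic complexity equals bulk action?,'' arXiv:1509.07876.
\bibitem{any} A.~Belin, R.~C.~Myers, S.-M.~Ruan, G.~S\'arosi and A.~J.~Speranza, ``Does complexity equal anything?,'' arXiv:2111.02429.
\bibitem{any2} A.~Belin, R.~C.~Myers, S.-M.~Ruan, G.~S\'arosi and A.~J.~Speranza, ``Complexity equals anything II,'' arXiv:2210.09647.
\bibitem{sing} E.~J{\o}rstad, R.~C.~Myers and S.-M.~Ruan, ``Complexity=anything: singularity probes,'' arXiv:2304.05453.
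\bibitem{rn} M.-T.~Wang, H.-Y.~Jiang and Y.-X.~Liu, ``Generalized volume-complexity for RN-AdS black hole,'' arXiv:2304.05751.
\bibitem{cmm} S.~Chapman, H.~Marrochio and R.~C.~Myers, ``Holographic complexity in Vaidya spacetimes I, II,'' arXiv:1804.07410, arXiv:1805.07262.
\bibitem{couch} J.~Couch, S.~Eccles, T.~Jacobson and P.~Nguyen, ``Holographic complexity and volume,'' arXiv:1807.02186.
\bibitem{yang} Q.~Yang and Y.-X.~Liu, ``Stringy effects on holographic complexity: the complete volume in dynamical spacetimes,'' arXiv:2604.15730.
\bibitem{ef} N.~Engelhardt and \AA.~Folkestad, ``General bounds on holographic complexity,'' arXiv:2109.06883.
\bibitem{se} M.~Shahbazi and M.~Emami, ``Generalized complexity and dynamical response in holographic Vaidya spacetimes,'' arXiv:2609.17182.
\bibitem{threads} J.~F.~Pedraza, A.~Russo, A.~Svesko and Z.~Weller-Davies, ``Lorentzian threads as `gatelines' and holographic complexity,'' arXiv:2105.12735.
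\bibitem{gthreads} E.~C\'aceres, R.~Carrasco and V.~Patil, ``Lorentzian threads and generalized complexities,'' arXiv:2312.10606.
\bibitem{kam} A.~Fathi and A.~Siconolfi, ``Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation,'' Invent.\ Math.\ \textbf{155} (2004) 363.
\bibitem{first} A.~Bernamonti, F.~Galli, J.~Hernandez, R.~C.~Myers, S.-M.~Ruan and J.~Sim\'on, ``First law of holographic complexity,'' arXiv:1903.04511.
\bibitem{cy} P.~M.~Chesler and L.~G.~Yaffe, ``Horizon formation and far-from-equilibrium isotropization in supersymmetric Yang-Mills plasma,'' arXiv:0812.2053.
\bibitem{son} D.~T.~Son and A.~O.~Starinets, ``Minkowski-space correlators in AdS/CFT correspondence: recipe and applications,'' arXiv:hep-th/0205051.
\bibitem{dries} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press (1998), Chapters 2 and 3.
\bibitem{carmi} D.~Carmi, R.~C.~Myers and P.~Rath, ``Comments on holographic complexity,'' arXiv:1612.00433.
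\end{thebibliography}
\end{document}
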